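\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\Kb{\overline{\mathbb{K}}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calL{\mathcal{L}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Lines of matrices with rank bounded below in large subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

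\maketitle

\begin{abstract}
Let $n\geq p\geq r$ be positive integers and $\K$ be a field. In 2015, de Seguins Pazzis asked how large a linear space $S$ of $n$ by $p$ matrices over $\K$ must be in order to meet a line of prescribed direction $N$ on which the rank is everywhere at least $r$. He settled the case $r=p$, $\rk N<p$.

We solve the problem for all ranks, all directions and all fields: if $\dim S\geq n(r-1)+2$, then $S$ meets such a line as soon as such a line exists in the full matrix space. The bound is optimal for every non-zero $N$.
\end{abstract}

\section{Introduction}

We work over a field $\K$, on which no assumption is made, and we fix an algebraic closure $\Kb$. We write $\Mat_{n,p}(\K)$ for the space of $n$ by $p$ matrices, $\Mat_n(\K)$ when $n=p$, and $E_{i,j}$ for the matrix units. The translation vector space of an affine space $\calS$ is denoted by $S$.

The starting point of the subject is the following theorem.

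\begin{theo}[Flanders's theorem]\label{flanders}
Let $n\geq p\geq r\geq 0$. An affine subspace of $\Mat_{n,p}(\K)$ whose matrices all have rank at most $r$ has dimension at most $nr$.
\end{theo}

The case $n=p=r+1$ goes back to Dieudonn\'e \cite{Dieudonne}. For linear subspaces, the result is due to Flanders \cite{Flanders} when $\#\K>r$ and to Meshulam \cite{Meshulam} in general. The affine version is due to de Seguins Pazzis \cite{affpres}, who later found an analogue for lines of full rank matrices.

\begin{theo}[de Seguins Pazzis \cite{lines}]\label{old}
Let $n\geq p\geq 2$ and let $N\in\Mat_{n,p}(\K)$ have rank less than $p$. Every linear subspace of $\Mat_{n,p}(\K)$ with codimension at most $n-2$ contains a matrix $A$ such that $A+\K N$ consists of rank $p$ matrices.
\end{theo}

The case of lower ranks is stated in \cite{lines} as an open problem, without a conjecture. One asks for the least codimension $d$ of a linear subspace $S$ such that, for some $N$ with $\rk N<r$, each line $A+\K N$ with $A\in S$ contains a matrix of rank less than $r$. We know of no later work on this question. Our main theorem answers it, and also removes the restriction on the rank of $N$.

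\begin{theo}\label{main}
Let $n\geq p\geq r\geq 1$, let $N\in\Mat_{n,p}(\K)$, and let $S$ be a linear subspace of $\Mat_{n,p}(\K)$ such that
$$\dim S\geq n(r-1)+2.$$
Then there exists $A\in S$ such that all the matrices of $A+\K N$ have rank at least $r$, except when the following three conditions hold together: $n=p=r$, the matrix $N$ is invertible, and every polynomial of degree $n$ over $\K$ has a root in $\K$.
\end{theo}

In the excepted case, $N^{-1}A$ has an eigenvalue in $\K$ for every $A\in\Mat_n(\K)$, so even the full matrix space contains no suitable $A$.

The bound is optimal for \emph{each} non-zero $N$. Indeed, choose a subspace $G$ of $\K^p$ with dimension $p-r+1$ on which $N$ does not vanish, and set
$$S:=\{M\in\Mat_{n,p}(\K):\ MG=\{0\}\}\oplus\K N.$$
Then $\dim S=n(r-1)+1$, and each line $A+\K N$ with $A\in S$ contains a matrix of rank less than $r$. Hence the answer to the question of \cite{lines} is
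$$d=n(p-r+1)-1\qquad\text{for } 2\leq r\leq p.$$
(For $r=1$ the question forces $N=0$, and $d=np$.)

\vskip 3mm
We obtain Theorem \ref{main} from three results on affine subspaces. The first one covers all the cases in which $r<n$, and it controls the rank at the points of the line over $\Kb$ as well.

\begin{theo}\label{ranktheo}
Let $n\geq p\geq r\geq 1$ with $r<n$. Let $N\in\Mat_{n,p}(\K)$, and let $\calS$ be an affine subspace of $\Mat_{n,p}(\K)$ with $\dim\calS\geq n(r-1)+2$. Then there exists $A\in\calS$ such that $\rk(A+tN)\geq r$ for all $t\in\Kb$.
\end{theo}

\begin{Rem}
Take $N=I_n$ and $r=n-1$. We find that, for $n\geq 2$, every affine subspace of $\Mat_n(\K)$ with dimension greater than $(n-1)^2$ contains a cyclic matrix. This is optimal by the above example.
\end{Rem}

The second result deals with $r=n$ and a singular direction. Let us call $(\calS,N)$ \emph{exceptional} if $\K=\F_2$, $n=3$ and, for some invertible $P$ and $Q$,
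$$P\calS Q=\{M\in\Mat_3(\F_2):\ m_{1,3}+m_{3,2}=1\}\quad\text{and}\quad PNQ=E_{1,1}+E_{2,2}.$$

\begin{theo}\label{squaretheo}
Let $n\geq 2$, let $N\in\Mat_n(\K)$, and let $\calS$ be an affine subspace of $\Mat_n(\K)$ with $\codim\calS\leq n-2$. Assume that
\begin{itemize}
\item[\textup{(H)}] some matrix of $\calS$ maps some non-zero vector of $\Ker N$ into $\im N$.
\end{itemize}
Unless $(\calS,N)$ is exceptional, there exists $A\in\calS$ for which the polynomial $\det(A+tN)$ is a non-zero constant.
\end{theo}

\begin{Rem}
Under the same assumptions, Theorem 6 of \cite{lines} gives $A\in\calS$ such that $\det(A+tN)$ has no root in $\K$. Remark 2 of \cite{lines} obtains a constant determinant when $\rk N=n-1$ and $\#\K>2$, shows that the exceptional pair is a true counter-example, and conjectures that there is none with $\rk N=n-1$ over $\F_2$ when $n>3$. Theorem \ref{squaretheo} proves that conjecture. Condition (H) is necessary if $N\neq 0$: when it fails, $\det(A+tN)$ has degree $\rk N$ for all $A\in\calS$.
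\end{Rem}

The third result takes care of invertible directions.

\begin{theo}\label{classtheo}
Let $n\geq 3$, and let $C$ be the companion matrix of a monic polynomial $\chi\in\K[t]$ of degree $n$. If $\K$ is finite, assume that $\chi$ is irreducible. Let $\calS$ be an affine subspace of $\Mat_n(\K)$ with $\codim\calS\leq n-2$ that contains a matrix with trace $\tr C$. Then $\calS$ contains a matrix that is similar to $C$.
\end{theo}

Earlier results in this direction concern spaces defined by prescribed entries (Dias da Silva \cite{Dias}), or generic polynomials over $\mathbb{C}$ (Helton, Rosenthal and Wang \cite{HRW}).

Theorems \ref{ranktheo} and \ref{squaretheo} are proved by induction, by fixing a column and then erasing it together with a row. This operation comes from \cite{lines} (see also the related method of \cite{revisited}). What we add is a control of its effect on the codimension through the orthogonal space; Theorem \ref{old} is not used. Over infinite fields, Theorem \ref{classtheo} is proved by degenerating to a Borel-fixed subspace, a technique that we borrow from \cite{DKK,OS}. Over finite fields it rests on an elementary estimate for a character sum of the type studied by Springer \cite{Springer}. Theorem \ref{main} is deduced in Section \ref{lastsection}.

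Two problems are left open: to classify the spaces of dimension $n(r-1)+1$ for which the conclusion of Theorem \ref{main} fails, and to decide whether irreducibility is needed in Theorem \ref{classtheo}.

\section{Proof of Theorem \ref{ranktheo}}

\subsection{Reductions}

Let $U$ and $V$ be finite-dimensional vector spaces. A \emph{pair} $(\calS,N)$ consists of an affine subspace $\calS$ of $\calL(U,V)$ and of an operator $N\in\calL(U,V)$. An operator $A$ is \emph{$r$-good} if $\rk(A+tN)\geq r$ for all $t\in\Kb$, and the pair is \emph{$r$-good} if $\calS$ contains such an operator. To the pair we attach its \emph{orthogonal} and its \emph{codimension},
$$W:=\{B\in\calL(V,U):\ \forall A\in S,\ \tr(BA)=0\},\qquad c:=\codim\calS=\dim W.$$
Its \emph{width} is the greatest of the integers $\dim Wy$ for $y\in V$ and $\dim\varphi W$ for $\varphi\in U^*$. Goodness, codimension and width are invariant under transposition.

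For $x\in U$ and $f\in V^*$, we write $x\otimes f$ for the operator $v\mapsto f(v)x$, so that $\tr((x\otimes f)A)=f(Ax)$. Let $x\neq 0$, and denote by $c_x$ the codimension of $Sx$ in $V$. Since $(Sx)^\bot=\{f\in V^*:\ x\otimes f\in W\}$, the integer $c_x$ is at most the width, and
\begin{equation}\label{xinWy}
\forall y\in V\setminus Sx,\quad x\in Wy.
\end{equation}
Let $W_x$ be the image of $W$ in $\calL(V,U/\K x)$. It has dimension $c-c_x$, and it is the orthogonal of $S_x:=\{A\in S:\ Ax=0\}$, seen in $\calL(U/\K x,V)$.

Suppose that $Nx=0$, and let $y\in\calS x\setminus\{0\}$. The operators $A\in\calS$ with $Ax=y$, and the operator $N$, induce operators from $U/\K x$ to $V/\K y$. We call the resulting pair the \emph{reduction at $(x,y)$}. Its orthogonal is
$$W_{x,y}:=\{B\in W_x:\ By=0\}.$$
Hence its width is at most that of $(\calS,N)$, and its codimension is $c-\delta(x,y)$, where
$$\delta(x,y):=c_x+\dim W_xy.$$
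As $(A+tN)x=y$ for all $t$, \emph{a pair is $r$-good whenever one of its reductions is $(r-1)$-good.}

\begin{lemma}\label{drop}
Let $x\in\Ker N$ satisfy $\calS x\neq\{0\}$. Let $\mu$ be an upper bound for $\dim V$ and for the width, and let $b\geq 0$ be an integer. Then, for some $y$, the reduction at $(x,y)$ has codimension at most $\max\bigl(c-b-1,(\mu-1)b\bigr)$.
\end{lemma}

\begin{proof}
Choose $y$ such that $\delta:=\delta(x,y)$ is maximal, and set $m:=\dim V$. There is a basis of $V$ made of $m-c_x$ vectors of $\calS x$ and of $c_x$ vectors outside $Sx$. We have $\dim W_xv\leq\delta-c_x$ for a basis vector $v$ of the first kind. By \eqref{xinWy}, we have $\dim W_xv\leq\mu-1$ for one of the second kind. Therefore
$$c=c_x+\dim W_x\leq c_x+(m-c_x)(\delta-c_x)+c_x(\mu-1)\leq\mu\delta.$$
Thus, either $\delta\geq b+1$ or $c-\delta\leq(\mu-1)\delta\leq(\mu-1)b$.
\end{proof}

\begin{lemma}\label{chain}
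Let $A\in\calL(U,V)$ and $u_0,\dots,u_{r-1}\in U$. Assume that $Nu_0=0$, that $Nu_i=Au_{i-1}$ for $0<i<r$, and that $Au_0,\dots,Au_{r-1}$ are linearly independent. Then $A$ is $r$-good.
\end{lemma}

\begin{proof}
The vectors $(A+tN)u_i$ are deduced from the vectors $Au_i$ by a unitriangular transformation.
\end{proof}

\subsection{Starting the induction}

Set $\mu:=\max(\dim U,\dim V)$. We prove, by induction on $\dim U+\dim V$, that $(\calS,N)$ is $r$-good whenever $1\leq r<\mu$ and $\dim\calS\geq\mu(r-1)+2$. The last assumption implies that $b:=\min(\dim U,\dim V)-r$ is non-negative, and it reads
$$c\leq\mu(b+1)-2.$$
If $r=1$, any $A\in\calS\setminus\K N$ will do. Assume from now on that $r\geq 2$, so that $\mu\geq 3$.

Suppose first that $N$ is not bijective. After transposing if necessary, we have a non-zero vector $x\in\Ker N$. If $\calS x\neq\{0\}$, Lemma \ref{drop} gives a reduction with codimension at most $(\mu-1)(b+1)-2$, and this reduction is $(r-1)$-good by induction. If $\calS x=\{0\}$, we regard $(\calS,N)$ as a pair in $\calL(U/\K x,V)$. As $\dim\calS\geq(r+1)(r-1)+2>r^2$, one of the spaces $U/\K x$ and $V$ has dimension greater than $r$, and the induction hypothesis applies again.

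We are left with the case when $U=V$ has dimension $n$ and $N$ is the identity. Here $b=n-r\geq 1$. Shrinking $\calS$, we can assume that $c=n(b+1)-2$. Let $\omega$ be the width of $(\calS,N)$. Since $nb<c\leq n\omega$, we have $b+1\leq\omega\leq n$. After transposing if necessary, we can choose $y_0\in V$ with $\dim Wy_0=\omega$.

Say that a pair has \emph{order $m$} if its target space has dimension $m$, its source space has dimension $m+1$, and its second component is surjective. When we discuss such a pair, the letters $U,V,\calS,N,W,c$ refer to it, $x$ spans $\Ker N$, and $U/\K x$ is identified with $V$ by means of $N$. Thus $W_x\subset\calL(V,V)$. The reduction at $(x,y)$ has order $m-1$, and its second component is the projection $V\to V/\K y$. The induction hypothesis contains the following statement:
\begin{itemize}
\item[(I)] For $1\leq a\leq m<n$, every pair of order $m$ with codimension at most $(m+1)a-2$ is $(m+1-a)$-good.
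\end{itemize}

Let $\calP_n$ be the pair of order $n$ obtained by adding an arbitrary column to the matrices of $\calS$ and a zero column to $N$. It has the same orthogonal and the same width as our initial pair, and it satisfies $c_x=0$. It suffices to prove that $\calP_n$ is $(n+1-b)$-good, because erasing a column lowers the rank by at most $1$.

Let $\calP_{n-1}$ be the reduction of $\calP_n$ at $(x,y_0)$. Its codimension is $n(b+1)-2-\omega$. If $\omega=n$, then (I) shows that it is $(n-b)$-good, and we are done. Assume now that $\omega<n$.

We construct successive reductions $\calP_{n-1},\calP_{n-2},\dots,\calP_\omega$ such that $\calP_m$ has order $m$ and
\begin{equation}\label{descent}
\codim\calP_m\leq(m+1)(b+1)-2-\omega.
\end{equation}
Suppose that $\calP_m$ is given, with $m>\omega$. Then $c_x\leq\omega<m$, whence $\calS x\neq\{0\}$. Moreover $(m-1)b\leq m(b+1)-2-\omega$. Hence Lemma \ref{drop}, with $\mu=m$, provides $\calP_{m-1}$. It remains to show that one of the pairs $\calP_m$, with $\omega\leq m\leq n$, is $(m+1-b)$-good.

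\subsection{The case $b\geq 2$}

Consider $\calP_m$ for $m=\omega$. Its codimension is at most $(m+1)b-1$. If $\calS x\neq\{0\}$, Lemma \ref{drop} gives a reduction with codimension at most $\max(mb-2,(m-1)b)=mb-2$, and this reduction is $(m-b)$-good by (I).

If $\calS x=\{0\}$, then $\calP_m$ amounts to a pair of $m$ by $m$ matrices whose codimension is at most $(m+1)b-1-m\leq mb-2$. Since $m+1-b<m<n$, it is $(m+1-b)$-good by induction.

\subsection{The case $b=1$}

By (I), a pair of order $m$, with $1\leq m<n$, is $m$-good if its codimension is less than $m$. We first study the next codimension.

\begin{claim}\label{critical}
Consider a pair of order $m$, with $2\leq m<n$, that satisfies $c\leq m$ and is not $m$-good. Then one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $W=x\otimes V^*$;
\item[\textup{(b)}] there are a linear hyperplane $H$ of $V$ and an $m$-dimensional subspace $G$ of $U$ such that $x\in G$ and $Wv=G$ for all $v\in V\setminus H$.
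\end{itemize}
In both cases, $x$ lies in the range of an operator of $W$.
\end{claim}

\begin{proof}
We have $c=m$ by (I). If $\calS x=\{0\}$ then (a) holds, so assume otherwise. By (I), every reduction has codimension at least $m-1$, that is
$$\forall y\in\calS x\setminus\{0\},\quad c_x+\dim W_xy\leq 1.$$

Suppose that $c_x=0$. Then the maps $B\in W_x\mapsto By$, for $y\in V$, form a linear space of operators with rank at most $1$. Classically, the non-zero operators of such a space all have the same kernel or all have the same range. The first option would give $\dim W_x\leq 1$, whereas $\dim W_x=m$. Hence $W_x=z\otimes V^*$ for some $z\in V\setminus\{0\}$. Take a basis $(e_1,\dots,e_m)$ of $V$ with $e_m=z$, and lift it to vectors $u_1,\dots,u_m$ of $U$. Choose $A\in\calS$ with $Ax=e_1$. As $S_x$ consists of all the operators that vanish at $x$ and $u_m$, we can arrange that $Au_i=e_{i+1}$ for $1\leq i<m$. Then $A$ is $m$-good by Lemma \ref{chain}, which is a contradiction.

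Hence $c_x=1$, and $W_x$ vanishes on $\calS x$. As $\dim W_x=m-1>0$, the affine hyperplane $\calS x$ does not span $V$, so it is a linear hyperplane $H=\Ker f$. Thus $W_x=G'\otimes f$ for some subspace $G'$ of dimension $m-1$. By \eqref{xinWy}, outcome (b) holds, $G$ being the inverse image of $G'$ in $U$.
\end{proof}

\begin{claim}\label{lookahead}
Consider a pair of order $m=\omega+1$ with width at most $\omega$. Assume that it has a reduction with codimension at most $m-1$, and that $c_x=0$ or $c<2m-2$. Then it is $m$-good.
\end{claim}

\begin{proof}
Assume the contrary. Then Claim \ref{critical} applies to the given reduction, say at $(x,y)$, whose order is $\omega\geq 2$.

Suppose that (a) holds, that is $W_{x,y}=y\otimes y^\bot$. For all $\varphi\in V^*$ with $\varphi(y)\neq 0$, the space $\varphi W_x$ includes $y^\bot$, which has dimension $\omega$; hence $\varphi W_x=y^\bot$. These forms $\varphi$ span $V^*$, so $W_xy=\{0\}$ and $W_x=y\otimes y^\bot$. If there were a vector $y'\in\calS x\setminus\K y$, the reduction at $(x,y')$ would have codimension $m-2$, and it would be $(m-1)$-good by (I). Therefore $\calS x\subset\K y$. This gives $c_x\geq m-1$ and $c\geq 2m-2$, against our assumptions.

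Suppose that (b) holds. Then $V$ has linear hyperplanes $H$ and $G$ such that $W_{x,y}v=G$ for all $v\in V\setminus H$. For such a vector $v$, we have $\dim Wv\leq\omega=\dim G$. Hence $W_xv=G$ and $x\notin Wv$, and \eqref{xinWy} gives $v\in Sx$. Since $V\setminus H$ spans $V$, we deduce that $c_x=0$ and that every operator of $W_x$ has its range included in $G$. Choose $y'\in V\setminus(H\cup G)$. Then $\delta(x,y')=\omega\geq\delta(x,y)$, so Claim \ref{critical} also applies to the reduction at $(x,y')$. It shows that $y'$ lies in the range of an operator of $W_x$, contradicting $y'\notin G$.
\end{proof}

If $\omega=n-1$, then Claim \ref{lookahead} applies to $\calP_n$, and we are done. Assume finally that $\omega\leq n-2$, so that $n\geq 4$.

\begin{claim}
One has $\omega\geq 3$.
\end{claim}

\begin{proof}
Suppose that $\omega=2$. View the orthogonal $W$ of the initial pair as a subspace of $\Mat_n(\K)$. Let $G_i$ be the space of the $i$-th rows of those matrices of $W$ whose first $i-1$ rows are zero. Then $\dim G_i\leq 2$ and $\sum_{i=1}^n\dim G_i=2n-2$. As $n\geq 4$, we can select three non-zero spaces $G_i$, two of which have dimension $2$.

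Their annihilators do not cover $\K^n$. This is clear if $\K$ is infinite, and if $\#\K=q$ their union has fewer than $q^{n-1}+2q^{n-2}\leq q^n$ elements. For $y$ outside this union, $Wy$ contains three non-zero vectors whose first non-zero entries occupy distinct positions. This contradicts $\omega=2$.
\end{proof}

Set $m:=\omega+1\geq 4$. By \eqref{descent}, the codimension of $\calP_m$ is at most $m+1<2m-2$, and that of its reduction $\calP_{m-1}$ is at most $m-1$. By Claim \ref{lookahead}, $\calP_m$ is $m$-good. Theorem \ref{ranktheo} is proved.

\section{Proof of Theorem \ref{squaretheo}}

We keep the language of pairs, with $\dim U=\dim V=n$, and we have to show that $(\calS,N)$ is $n$-good. Set
$$k:=\rk N,\qquad \kappa:=n-k\geq 1,\qquad R:=\im N,\qquad F:=R^\bot\subset V^*.$$
For $A\in\calL(U,V)$, let $D(A):\Ker N\to V/R$ be the induced operator. Condition (H) says that $\calD:=D(\calS)$ contains a singular operator; in particular it is invariant under transposition. The orthogonal of $\calD$ is $W\cap(\Ker N\otimes F)$.

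\begin{claim}\label{Donly}
If $W\subset\Ker N\otimes F$, then $(\calS,N)$ is $n$-good.
\end{claim}

\begin{proof}
If $N=0$, this follows from Theorem \ref{flanders}. Assume that $k\geq 1$. Here $\calS=D^{-1}(\calD)$ and $\codim\calD=c$. Choose $x_0\neq 0$ in the kernel of an element of $\calD$. The elements of $\calD$ that vanish at $x_0$ form an affine space of $\kappa$ by $\kappa-1$ matrices, with codimension at most $c\leq k+\kappa-2<k\kappa$. By Theorem \ref{flanders} (or trivially if $k\geq\kappa$), one of them, say $D_0$, has rank at least $\kappa-k$. Thus $\nu:=\dim\Ker D_0$ satisfies $1\leq\nu\leq\min(k,\kappa)$.

Hence there is a nilpotent matrix $J\in\Mat_n(\K)$ with $\nu$ Jordan cells of size at least $2$ and $\kappa-\nu$ cells of size $1$. It has rank $k$, and the map $\Ker J\to\K^n/\im J$ induced by $I_n$ has the same rank as $D_0$. So, in suitable bases of $U$ and $V$, the matrix of $N$ is $J$ and $D(I_n)=D_0$. Then $I_n\in\calS$ and $\det(I_n+tJ)=1$.
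\end{proof}

This settles the case $n=2$, in which $W=\{0\}$. We proceed by induction: let $n\geq 3$, and assume that $(\calS,N)$ is neither $n$-good nor exceptional.

Call a reduction \emph{useful} if it satisfies (H) and $\delta(x,y)\geq 1$. By induction, every useful reduction is exceptional. The orthogonal of the standard exceptional pair is spanned by $E_{3,1}+E_{2,3}$, and so:
\begin{itemize}
\item[(E)] If the reduction $(\calS',N')$ at $(x,y)$ is useful, then $n=4$, $\K=\F_2$, $c=2$ and $\rk N'=2$. Moreover $W_{x,y}$ is spanned by an operator that maps $\im N'$ onto $\Ker N'$ and whose range is not included in $\Ker N'$.
\end{itemize}

\vskip 3mm
\noindent\textbf{Case 1: $\kappa=1$.}

Write $\Ker N=\K x$ and $R=\Ker f$, and identify $U/\K x$ with $R$ by means of $N$. Set
$$Y:=\calS x\cap R,\qquad Z:=\{z\in R:\ z\otimes f\in W_x\}.$$
By (H), the affine space $Y$ is non-empty, and $\dim Y\geq n-1-c_x>c-c_x\geq\dim Z$.

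Let $y\in Y\setminus Z$, with a lift $u\in U$. The form $A\mapsto f(Au)$ does not vanish on $S_x$, so some $A\in\calS$ satisfies $Ax=y$ and $Au\in R$. This means that the reduction at $(x,y)$ satisfies (H). If in addition $\delta(x,y)\geq 1$, then (E) gives $B_y\in W_x$ with $B_yy=0$ and $B_y(R)=\K y$.

\begin{claim}
One has $c_x=0$ and $W_x=Z\otimes f$.
\end{claim}

\begin{proof}
Suppose that $c_x\geq 1$. Then every $y\in Y\setminus Z$ gives a useful reduction. By (E), we have $n=4$, $c=2$, $c_x=1$ and $W_x=\K B_y$. Thus $Z=\{0\}$, and all the non-zero vectors of $Y$ span the same line $W_x(R)$. This contradicts $\dim Y\geq 2$.

Hence $c_x=0$ and $Y=R$. Suppose that some operator of $W_x$ does not vanish on $R$. As $R$ is not the union of two proper subspaces, some $y\in R\setminus Z$ gives a useful reduction. Then $\K=\F_2$, $\dim R=3$, $\dim W_x=2$ and $\dim Z\leq 1$. Of the four vectors $y'$ of $R\setminus\Ker B_y$, at least three lie outside $Z$. They give useful reductions, and they differ from $y$. The corresponding operators $B_{y'}$, together with $B_y$, make four distinct non-zero elements of $W_x$, which is absurd. Therefore $W_x$ vanishes on $R$, as claimed.
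\end{proof}

Let $y\in R$. When $A$ ranges over the operators of $\calS$ with $Ax=y$, the form $v:=f\circ A$ on $U/\K x=R$ ranges over all the extensions of some $\phi(y)\in Z^*$, and $\phi:R\to Z^*$ is an affine map. Besides, $S$ contains every operator that vanishes at $x$ and has its range included in $R$.

Suppose that, for some such $A$, we have
\begin{equation}\label{flat}
y\neq 0,\qquad v\neq 0,\qquad v(y)=0.
\end{equation}
Take a basis $(e_1,\dots,e_{n-1})$ of $R$ with $e_1=y$ and $\Ker v=\Vect(e_1,\dots,e_{n-2})$, and lift it to vectors $u_i$ of $U$. We can modify $A$ so that $Au_i=e_{i+1}$ for $1\leq i\leq n-2$, while keeping $Ax=e_1$ and $Au_{n-1}\notin R$. Lemma \ref{chain} shows that $A$ is then $n$-good. Hence \eqref{flat} never holds.

For $y\in R\setminus Z$, the extensions of $\phi(y)$ that vanish at $y$ form an affine space of dimension $n-2-\dim Z$, which must be $\{0\}$. So $Z$ is a hyperplane of $R$, and $\phi$ vanishes on $R\setminus Z$. It follows that $\phi$ takes a constant value $\phi_0$ on $Z$. As $\phi_0$ has a non-zero extension to $R$, the failure of \eqref{flat} shows that $\phi_0$ vanishes at no non-zero vector of $Z$. Therefore $\dim Z=1$, $n=3$ and $\phi_0\neq 0$. Moreover $\K=\F_2$, since otherwise $R\setminus Z$ would generate the affine space $R$ and $\phi$ would be zero.

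Take a basis $(e_1,e_2)$ of $R$ with $e_2\in Z$, and lifts $u_1,u_2$. Then $\calS$ is a hyperplane with an equation of the form $f(Au_2)+\alpha(Ax)=\gamma$, where $\alpha\in V^*$. The values of $\phi$ give $\gamma=1$, $\alpha(e_2)=0$ and $\alpha(e_1)=1$. Choose $e_3\in V\setminus R$ with $\alpha(e_3)=0$. In the bases $(u_1,u_2,x)$ and $(e_1,e_2,e_3)$, we recognize the exceptional pair, a contradiction.

\vskip 3mm
\noindent\textbf{Case 2: $\kappa\geq 2$.}

By Claim \ref{Donly}, and after transposing if necessary, some operator of $W$ does not vanish on $R$. Choose $x_0\in\Ker N\setminus\{0\}$ such that $\calS_0:=\{A\in\calS:\ Ax_0\in R\}$ is non-empty. Choose $x\in\Ker N\setminus\K x_0$. As $\K x\cap\K(x+x_0)=\{0\}$, we can assume, replacing $x$ with $x+x_0$ if necessary, that $W_x$ does not vanish on $R$. For every $y\in\calS_0x\setminus\{0\}$, the reduction at $(x,y)$ satisfies (H), thanks to $x_0$.

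The orthogonal of $\calS_0$ is $W+x_0\otimes F$. Hence, setting
$$W':=W\cap(x\otimes V^*+x_0\otimes F)\quad\text{and}\quad Z:=(S_0x)^\bot,$$
we have a surjection $x\otimes g+x_0\otimes h\mapsto g$ from $W'$ onto $Z$. In particular $\dim Z\leq n-2$, and $\calS_0x\neq\{0\}$.

\begin{claim}
For some $y\in\calS_0x\setminus\{0\}$, the reduction at $(x,y)$ is useful.
\end{claim}

\begin{proof}
Otherwise $c_x=0$ and $W_x$ vanishes on $\calS_0x$, hence on $S_0x$. Then $x\otimes g+x_0\otimes h\mapsto h$ maps $W'$ into $Z\cap F$, and it is injective because $c_x=0$. Thus $\dim Z\leq\dim W'\leq\dim(Z\cap F)$. It follows that $Z\subset F$, that is $R\subset S_0x$. So $W_x$ vanishes on $R$, contradicting the choice of $x$.
\end{proof}

By (E), we have $n=4$, $\K=\F_2$, $c=2$ and $\kappa=k=2$. Moreover, for every useful reduction, say at $(x',y')$, statement (E) shows that $y'\notin R$ and that
\begin{equation}\label{star}
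\exists B\in W:\qquad B(R+\K y')\subset\Ker N\quad\text{and}\quad\im B\not\subset\Ker N.
\end{equation}
Fix such an operator $B$ for $(x,y)$, and write $R+\K y=\Ker f$. Then $B^{-1}(\Ker N)=\Ker f$.

If $W'=\{0\}$, then $\calS_0x=V$, and any $y'\in R$ with $W_xy'\neq\{0\}$ gives a useful reduction, which is impossible. So $W$ is spanned by $B$ and by an operator with range included in $\Ker N$. Consequently, every $B'\in W$ whose range is not included in $\Ker N$ satisfies $B'^{-1}(\Ker N)=\Ker f$.

Since $B\notin\Ker N\otimes F$, the space $\calD$ has codimension at most $1$. Hence it includes a hyperplane $\{\Delta:\ \tr(\Gamma\Delta)=\gamma\}$, with $\Gamma\in\calL(V/R,\Ker N)\setminus\{0\}$. One of the two vectors $w\in V/R$ with $f(w)\neq 0$ satisfies $\Gamma w\neq 0$, and there is a non-zero form $h$ on $\Ker N$ with $h(\Gamma w)=\gamma$. Thus $D(A)=w\otimes h$ for some $A\in\calS$.

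Take $x'\in\Ker N\setminus\Ker h$ and $y':=Ax'$, so that $f(y')\neq 0$. The reduction at $(x',y')$ satisfies (H) because $A(\Ker h)\subset R$, and it is useful because $By'\notin\Ker N$. Then \eqref{star} gives $B'\in W$ with $B'y'\in\Ker N$ and $\im B'\not\subset\Ker N$. This contradicts $f(y')\neq 0$, and Theorem \ref{squaretheo} is proved.

\section{Proof of Theorem \ref{classtheo}}

Let $W\subset\Mat_n(\K)$ be the orthogonal of $\calS$, and fix $A_0\in\calS$ with $\tr A_0=\tr C$. We look for a matrix $A$, similar to $C$, such that $\tr(BA)=\tr(BA_0)$ for all $B\in W$. This equation is automatic for $B=I_n$. If $I_n\in W$, we can therefore replace $W$ with a complement of $\K I_n$ in it. So we assume that $I_n\notin W$, and that $c:=\dim W$ satisfies $1\leq c\leq n-2$.

In both cases below we use the following remark: if $X^2=0$ and $XAX=0$, then $A_X:=(I_n+X)A(I_n+X)^{-1}$ equals $A+XA-AX$, and
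\begin{equation}\label{conj}
\tr(BA_X)=\tr(BA)+\tr\bigl((AB-BA)X\bigr).
\end{equation}

\vskip 3mm
\noindent\textbf{Case 1: $\K$ is infinite.}

Our convention is that $Ce_i=e_{i+1}$ for $i<n$, where $(e_i)$ is the standard basis. For $1\leq j\leq n-2$, let $\Phi_j(B)$ be the family of the entries $(CB-BC)_{l,i}$ with $i\leq j$ and $l\geq j+2$. It depends only on the class of $B$ modulo scalar matrices.

\begin{claim}\label{borel}
There are $P\in\GL_n(\K)$ and $j$ such that $\Phi_j$ is injective on $P^{-1}WP$.
\end{claim}

\begin{proof}
Extend the scalars, and view $W$ as a point of the Grassmannian of $c$-dimensional subspaces of $\Mat_n(\Kb)/\Kb I_n$. Let $\Omega$ be the closure of its orbit under conjugation. Injectivity of $\Phi_j$ is an open condition on the Grassmannian, and $\GL_n(\K)$ is Zariski-dense in $\GL_n(\Kb)$. So it suffices to find a point of $\Omega$ on which some $\Phi_j$ is injective.

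By Borel's theorem \cite[Theorem 10.4]{Borel}, a connected solvable algebraic group acting on a non-empty projective variety has a fixed point. Hence some $W_0\in\Omega$ is stable under conjugation by the invertible upper-triangular matrices. Then $W_0$ is spanned by classes of diagonal matrices and of off-diagonal matrix units, and it is stable under taking the commutator with $E_{u,v}$ for all $u<v$. In particular, if it contains $E_{u,v}$ with $u<v$, then it contains every $E_{i,l}$ with $i\leq u$ and $l\geq v$.

If $W_0$ contained a non-scalar diagonal matrix, it would contain some $E_{u,u+1}$, and we would have $c\geq u(n-u)\geq n-1$. If it contained $E_{v,u}$ with $u<v$, it would contain $E_{u,u}-E_{v,v}$, which is non-scalar as $n\geq 3$. So $W_0$ is spanned by units $E_{i,l}$ with $i<l$. Let $a$ be the greatest row index and $n-j+1$ be the least column index among them. Counting the units in the first row and in the last column, we get $a+j-1\leq c\leq n-2$.

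Conjugate $W_0$ by the permutation $i\mapsto i+j$ modulo $n$. We obtain a point of $\Omega$ whose elements are represented by matrices $B$ supported in the rows $j+1,\dots,n-1$ and in the columns $1,\dots,j$. For such a matrix,
$$(CB-BC)_{l,i}=B_{l-1,i}-B_{l,i+1}\qquad(i\leq j,\ l\geq j+2).$$
If $B\neq 0$, a non-zero entry $B_{l-1,i}$ with $i$ maximal shows that $\Phi_j(B)\neq 0$.
\end{proof}

Conjugating $\calS$, we can assume that $P=I_n$. Let $T$ be the span of the matrices $E_{i,l}$ with $i\leq j$ and $l\geq j+2$. Every $X\in T$ satisfies $X^2=XCX=0$. By Claim \ref{borel}, every linear form on $W$ is of the form $B\mapsto\tr((CB-BC)X)$ with $X\in T$. By \eqref{conj}, it follows that $C_X\in\calS$ for some $X\in T$.

\vskip 3mm
\noindent\textbf{Case 2: $\K$ has $q$ elements.}

Fix a non-trivial additive character $\psi$ of $\K$. Let $A$ be a uniformly distributed random element of the similarity class $\calC$ of $C$, and set $\varepsilon:=1/(q^{n-2}-1)$.

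\begin{claim}\label{sum}
For every non-scalar $B\in\Mat_n(\K)$, one has $\bigl|\mathbb{E}\,\psi(\tr(BA))\bigr|<\varepsilon$.
\end{claim}

\begin{proof}
Fix $x\in\K^n$ such that $z:=Bx\notin\K x$. Write $L:=\K[t]/(\chi)=\K[\theta]$, where $\theta$ is the class of $t$. As $\chi$ is irreducible, the elements of $\calC$ correspond bijectively to the linear isomorphisms $\varphi:L\to\K^n$ with $\varphi(1)=x$, through the rule $A\varphi(\zeta)=\varphi(\theta\zeta)$. In particular, $Ax$ is uniformly distributed in $\K^n\setminus\K x$.

Fix $y\notin\K x$, set $\Pi:=\Vect(x,y)$, and condition on $Ax=y$. For $g\in\Pi^\bot$ and $X:=x\otimes g$, we have $X^2=XAX=0$, and $A\mapsto A_X$ permutes the elements of $\calC$ that map $x$ to $y$. By \eqref{conj}, it adds $g(Az-By)$ to $\tr(BA)$. Averaging over $g$, we find that the modulus of the conditional expectation of $\psi(\tr(BA))$ is at most the conditional probability $\pi_y$ of the event $Az\in By+\Pi$. We show that
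\begin{equation}\label{piy}
\pi_y\leq\varepsilon,\quad\text{with strict inequality if } By\in\Vect(x,y,z).
\end{equation}

If $z\in\Pi$, then $Az$ is congruent modulo $\Pi$ to a fixed non-zero multiple of $\varphi(\theta^2)$. Its class is therefore uniformly distributed among the $q^{n-2}-1$ non-zero vectors of $\K^n/\Pi$, and \eqref{piy} follows.

Suppose that $z\notin\Pi$. Then $\zeta:=\varphi^{-1}(z)$ is uniformly distributed in $L\setminus\Lambda$, where $\Lambda:=\K+\K\theta$. For $\lambda\in\K$, we have $Az\in\lambda z+\Pi$ if and only if $\zeta\in(\theta-\lambda)^{-1}\Lambda$. As $n\geq 3$, the plane $(\theta-\lambda)^{-1}\Lambda$ meets $\Lambda$ exactly along $\K$. So each of these $q$ disjoint events has probability
$$\frac{q^2-q}{q^n-q^2}=\Bigl(1-\frac1q\Bigr)\varepsilon.$$
The other $q^{n-2}-q$ classes modulo $\Pi$, if there are any, are equally likely, as is seen by conjugating with the automorphisms that fix $x$, $y$ and $z$. Each of them thus has probability $\bigl(1-(q-1)\varepsilon\bigr)/(q^{n-2}-q)=\varepsilon$. This proves \eqref{piy}.

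Finally, $B^{-1}(\Vect(x,z))$ has dimension at least $2$, so it contains some $y\notin\K x$. For that vector, the inequality in \eqref{piy} is strict. Averaging over $y$ gives the claim.
\end{proof}

By the orthogonality of characters and Claim \ref{sum},
$$q^c\,\mathbb{P}(A\in\calS)=\sum_{B\in W}\mathbb{E}\,\psi\bigl(\tr(B(A-A_0))\bigr)>1-(q^c-1)\varepsilon\geq 0.$$
Hence $\calC$ meets $\calS$, and Theorem \ref{classtheo} is proved.

\section{Proof of Theorem \ref{main}}\label{lastsection}

If $r<n$, Theorem \ref{ranktheo} applies. Assume that $n=p=r$, so that $n\geq 2$ and $\codim S\leq n-2$. If $N$ is singular, then Theorem \ref{squaretheo} applies: since $0\in S$, condition (H) holds and $(S,N)$ is not exceptional.

Assume that $N$ is invertible and that some monic polynomial $\chi_0$ of degree $n$ has no root in $\K$. We must find a matrix of $N^{-1}S$ with no eigenvalue in $\K$. If $n=2$, then $S=\Mat_2(\K)$ and the companion matrix of $\chi_0$ will do. Let $n\geq 3$. Since $N^{-1}S$ contains the zero matrix, Theorem \ref{classtheo} reduces the problem to finding a monic polynomial $\chi$ of degree $n$ with no root in $\K$ and no term in $t^{n-1}$, which must be irreducible if $\K$ is finite.

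Suppose that $\K=\F_q$. The field $\F_{q^n}$ has $q^{n-1}$ elements of trace zero over $\K$. Its proper subfields that include $\K$ contain $q$ elements in all if $n=3$, and fewer than $q^{\lfloor n/2\rfloor+1}\leq q^{n-1}$ if $n\geq 4$. Hence some element of trace zero has degree $n$ over $\K$, and we take its minimal polynomial.

Suppose that $\K$ is infinite. If $n$ is even and $\chi_0$ has an irreducible factor of degree $2$, we first replace $\chi_0$ with the $(n/2)$-th power of that factor. Write $\chi_0=p_1\cdots p_s$ with each $p_i$ irreducible, and set $L_i:=\K[t]/(p_i)$ and $L:=L_1\times\cdots\times L_s$. Let $H$ be the kernel of the trace form of the $\K$-algebra $L$, and let $H_i:=\{a\in L:\ a_i\in\K\}$.

We claim that no $H_i$ includes $H$. Otherwise, comparing dimensions gives $\deg p_i=2$ and $H=H_i$. Then $H$ contains the units of $L_i$ and of $L$, so $\K$ has characteristic $2$ and $n$ is even. By our choice of $\chi_0$, we then have $s\geq 2$ and all the fields $L_j$ are equal. Thus $H$ is invariant under the permutations of the factors, whereas $H_i$ is not. This proves the claim.

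As $\K$ is infinite, some $a\in H$ lies in none of the spaces $H_i$. Then $a-\lambda$ is invertible in $L$ for all $\lambda\in\K$, and the characteristic polynomial of the multiplication by $a$ has the required properties. Theorem \ref{main} is proved.

\begin{thebibliography}{99}

\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, 2nd edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Dias} J.A. Dias da Silva, Matrices with prescribed entries and characteristic polynomial, \emph{Proc. Amer. Math. Soc.} \textbf{45} (1974) 31--37.

\bibitem{Dieudonne} J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables, \emph{Arch. Math.} \textbf{1} (1949) 282--287.

\bibitem{DKK} J. Draisma, H. Kraft, J. Kuttler, Nilpotent subspaces of maximal dimension in semi-simple Lie algebras, \emph{Compos. Math.} \textbf{142} (2006) 464--476.

\bibitem{Flanders} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} \textbf{37} (1962) 10--16.

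\bibitem{HRW} W. Helton, J. Rosenthal, X. Wang, Matrix extensions and eigenvalue completions, the generic case, \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997) 3401--3408.

\bibitem{Meshulam} R. Meshulam, On the maximal rank in a subspace of matrices, \emph{Quart. J. Math. Oxford (2)} \textbf{36} (1985) 225--229.

\bibitem{OS} M. Omladi\v{c}, K. \v{S}ivic, The solution of the Loewy--Radwan conjecture, arXiv:2209.09416.

\bibitem{affpres} C. de Seguins Pazzis, The affine preservers of non-singular matrices, \emph{Arch. Math.} \textbf{95} (2010) 333--342.

\bibitem{lines} C. de Seguins Pazzis, Lines of full rank matrices in large subspaces, arXiv:1507.04770.

\bibitem{revisited} C. de Seguins Pazzis, Large spaces of bounded rank matrices revisited, \emph{Linear Algebra Appl.} \textbf{504} (2016) 124--189.

\bibitem{Springer} T.A. Springer, Trigonometric sums, Green functions of finite groups and representations of Weyl groups, \emph{Invent. Math.} \textbf{36} (1976) 173--207.

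\end{thebibliography}

\end{document}
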